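# Optimal Use of a Limited Gold Standard When Specimens Can Be Pooled

Claude

*Autonomous unpublished manuscript*

**Abstract.** When viral load (VL) assays are scarce, the tripartite rule assays patients at intermediate risk of HIV treatment failure and diagnoses the others from a risk score. It is optimal if each assay must serve one patient. We ask what is optimal when specimens may be pooled and retested in any adaptive manner. For a binary assay, we prove that the tripartite rule remains optimal if and only if its lower risk cut-off lies between $(3-\sqrt5)/2$ and $1-\lambda/\{2(1-\lambda)\}$, where $\lambda$ is the weight on false negatives. The underlying inequality is exact for every cohort size and every set of risks. It extends Ungar's 1960 cut-off theorem to procedures that may misdiagnose. For every $\lambda$ and all sufficiently small budgets, we prove that one round of disjoint pools is optimal among all procedures. For an idealized quantitative assay, we find the minimax risk at every budget.

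KEY WORDS: Adaptive design, constrained optimization, group testing, HIV/AIDS, rate–distortion, tripartite classification.

## 1 Introduction

Many HIV care programs can afford VL testing at only a fraction of visits. Liu et al. (2013) proposed spending this budget through a tripartite rule with two cut-offs $l\le u$ on a risk score:

**(a)** patients above $u$ are diagnosed as failing treatment;

**(b)** patients at or below $l$ are diagnosed as non-failing;

**(c)** patients in between receive one assay each.

Similar bands arise in other screening problems (Cortes-Gomez et al. 2026). The scarce resource, however, is the assay and not the specimen. Specimens can be pooled (Dorfman 1943), and risk scores can guide the pooling of VL specimens (Liu et al. 2017). The optimal allocation problem should therefore be posed over procedures that may pool, overlap, retest, and leave some diagnoses uncertain.

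Exact results for this class have required error-free diagnosis. Ungar (1960) showed that individual testing minimizes the expected number of assays when the prevalence is at least $(3-\sqrt5)/2$, and Yao and Hwang (1988) treated unequal risks. Agarwal, Jaggi, and Mazumdar (2018) observed that the known adaptive lower bounds sharper than the entropy bound depend on the absence of errors. A binding budget makes errors unavoidable.

Studies that allow errors have restricted the design or given bounds. Aprahamian, Bish, and Bish (2019) optimize Dorfman-type schemes, and Lipnowski and Ravid (2021) find the best one-stage allocation to disjoint pools. Koliander and Pichler (2021) give information-theoretic bounds. For a related welfare objective, Finster et al. (2023) and Lock et al. (2026) study how much overlap and adaptivity can add.

In this paper we place no restriction on the design. Our main result, Theorem 1, determines exactly when the tripartite rule is optimal. Theorem 2 identifies the optimal procedure for small budgets under any loss weight, and Theorem 3 treats quantitative assays. The first two results follow from a potential function that counts failing patients who alone explain a positive pool.

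Section 2 sets up the problem. Sections 3 and 4 treat binary and quantitative assays. Section 5 revisits the analysis of Liu et al., and Section 6 discusses limitations. Proofs are in the Appendix.

## 2 Notations and Definitions

### 2.1 Viral Status and Risk Score

Let $Z_i=1$ indicate viral failure of patient $i=1,\dots,n$. The risk score $p_i=\Pr(Z_i=1\mid\text{markers})$ is taken as known, and the $Z_i$ are independent given the scores. Write $q_i=1-p_i$, $z_i=p_i/q_i$, and $q_B=\prod_{i\in B}q_i$. For a generic risk $p$, write $q=1-p$.

Cohort statements treat the $p_i$ as arbitrary fixed numbers. Population statements draw them independently from a distribution $F$ with a positive density on $(0,1)$.

### 2.2 Testing Procedures

A *binary assay* of a pool $B\subset\{1,\dots,n\}$ is positive if $B$ contains a failing patient, and negative otherwise. A *procedure* chooses pools sequentially, using the scores, earlier results, and independent randomization. It stops after $T$ assays and diagnoses every patient. Pool sizes and the number of pools per patient are unrestricted.

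### 2.3 Loss and Risk Functions

Let $\lambda\in(0,1)$ be the weight on false negatives and put $\kappa=\lambda/(1-\lambda)$. We use the weighted loss of Liu et al. divided by $1-\lambda$:
$$L=\kappa\cdot\#\{\text{false negatives}\}+\#\{\text{false positives}\}.$$
For $\lambda=1/2$ this is the number of misdiagnoses. A patient diagnosed from the score alone has minimal expected loss $g(p)=\min(\kappa p,q)$, which peaks at $p=1-\lambda$.

For a budget $\phi\in(0,1)$, define
$$R^*(\phi)=\liminf_{n\to\infty}\ \inf\{E(L)/n:\ E(T)\le\phi n\},$$
where the infimum is over all procedures. The optimal tripartite rule assays the patients with the largest values of $g$. Its cut-offs and risk are given by
$$\kappa l=1-u,\qquad F(u)-F(l)=\phi,\qquad R_{\rm tri}(\phi)=\int_{p\notin(l,u]}g\,dF.$$

## 3 Optimal Rule Selection: Binary Assays

### 3.1 When the Tripartite Rule Is Optimal

Let $\gamma=(3-\sqrt5)/2\approx.382$.

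**Theorem 1.** *Consider the condition*
$$\gamma\le l\le 1-\kappa/2. \tag{1}$$

*(a) Suppose $l\le1-\lambda$ satisfies (1), and put $c=\kappa l$. For every $n$, all risks $p_1,\dots,p_n$, and every procedure,*
$$E(L)+c\,E(T)\ \ge\ \sum_{i=1}^n\min\{g(p_i),c\}. \tag{2}$$

*(b) In the population setting, $R^*(\phi)=R_{\rm tri}(\phi)$ if and only if the lower cut-off $l$ of the optimal tripartite rule satisfies (1).*

For $\lambda\le1/2$ the second inequality in (1) is automatic, so the criterion is simply $l\ge\gamma$. For $\lambda>1-1/\sqrt5\approx.553$, condition (1) is empty and the tripartite rule is suboptimal at every budget.

Each inequality in (1) rules out one way of pooling two patients. The first rules out retesting within a positive pair, and the second rules out diagnosing both members by the pooled result. Thus, whenever any procedure improves on the tripartite rule, one that uses pools of size at most two already does.

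Part (a) also gives exact finite-sample optimality. Suppose $m$ patients have $g(p_i)\ge c$ and the others have $g(p_i)\le c$. By (2), assaying those $m$ individually minimizes $E(L)$ among all procedures with $E(T)\le m$. For equal risks we obtain the whole trade-off between assays and errors.

**Corollary.** *Let $p_i=p\in[\gamma,1)$ for all $i$, and let $0\le D\le\min(p,q)$. Among procedures with at most $Dn$ expected misdiagnoses, the minimum of $E(T)$ is exactly*
$$n\left\{1-\frac{D}{\min(p,q)}\right\}.$$

The case $D=0$ is Ungar's theorem, and the formula fails for $p<\gamma$ and $n\ge2$.

Theorem 1 also limits the benefit of pooling beyond the boundary. Suppose $\lambda\le1-1/\sqrt5$ and $l<\gamma$. Applying (2) with $c=\kappa\gamma$ gives
$$R_{\rm tri}(\phi)-R^*(\phi)\le\int_{(l,u]}(\kappa\gamma-g)^+\,dF\le\kappa(\gamma-l)\phi. \tag{3}$$

### 3.2 The Optimal Rule for Small Budgets

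Suppose $k$ patients of risk $p$ share one assay and are all diagnosed by its result. The expected loss per patient is $q-q^k$. For a price $c$ per assay, define
$$h_c(p)=\min\Big\{g(p),\ \inf_{k\ge1}\big(q-q^k+c/k\big)\Big\},\qquad c^*=\max_{k\ge1}k\lambda^k.$$
For $c<c^*$, the second term is strictly smaller than $g(p)$ on an interval containing $1-\lambda$.

The *pooled tripartite rule* diagnoses patients outside this interval from their scores. Inside it, the rule forms disjoint pools of patients with adjacent risks, uses the minimizing size $k(p)$, and diagnoses each pool by its result. This is the type of allocation obtained by Lipnowski and Ravid (2021); see also Gollier and Gossner (2020). We show that neither overlap nor adaptivity can improve on it when assays are scarce.

**Theorem 2.** *For every $\lambda$ there is $c_0<c^*$ such that, for $c_0\le c<c^*$, every $n$, all risks, and every procedure,*
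$$E(L)+c\,E(T)\ \ge\ \sum_{i=1}^n h_c(p_i). \tag{4}$$
*Consequently there is $\phi_0>0$, depending on $\lambda$ and $F$, such that a pooled tripartite rule attains $R^*(\phi)$ for every $\phi\le\phi_0$.*

As $\phi\to0$, the optimal reduction in loss per assay tends to $c^*$, against $\lambda$ for individual testing. The ratio is $27/16$ at $\lambda=.75$ and is unbounded as $\lambda\to1$.

## 4 Quantitative Assays

Suppose now that an assay reports the total load $\sum_{i\in B}V_i$ of a pool without error. Let $V_i=Z_iX_i$, where the $X_i$ are independent draws from an unknown continuous distribution $Q$ above the failure threshold, independent of the statuses and scores. Write $\bar p=\int p\,dF$ for the prevalence.

**Theorem 3.** *Define $u$ by $\int_0^u p\,dF=\min(\phi,\bar p)$. Among procedures with $E(T)\le\phi n$ for every $Q$,*
$$\lim_{n\to\infty}\ \inf\ \sup_Q\ E(L)/n=\int_u^1 g\,dF.$$
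*The limit is approached by one-stage designs that assay only patients with risk below $u$.*

In effect a patient of risk $p$ costs $p$ assays. The optimal rule therefore starts from the lowest risks instead of the intermediate ones.

The upper bound rests on known ideas from compressed sensing: roughly one exact measurement per nonzero entry suffices (Wu and Verdú 2010), and a short budget can be concentrated on a subset (Reeves and Gastpar 2012). Our contribution is the matching lower bound for all adaptive procedures.

## 5 Application

Liu et al. (2013, Table 4) estimated tripartite rules for the Miriam Hospital Immunology Clinic from a predicted probability of failure. For illustration, we treat that score as calibrated and their estimated lower cut-offs as exact.

For $\lambda=.5$ and $\phi=.15$, they report $l=.37$ and a misclassification rate of $.16$. This cut-off is just below $\gamma$. By (3), no procedure with binary assays can lower the rate by more than $.002$. For $\phi=.30$, they report $l=.28$ and a rate of $.11$. Pooling then helps, but by at most $.031$.

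For $\lambda=.75$, individual testing is suboptimal at every budget. At sufficiently small budgets, the optimal procedure assays disjoint pools of three or four patients with risk near $.25$.

## 6 Discussion

For binary assays, the optimality of individual triage can be read from one cut-off and the loss weight. Bounds (2) and (4) also hold for any imperfect assay whose output is a noisy function of the true binary pool result, because a randomized procedure can simulate such an assay.

We have not found the optimal binary procedure at every budget. Its error-free limit is the group testing problem of Sobel and Groll (1959), for which no general solution is known (Aldridge, Johnson, and Scarlett 2019). The range of budgets in Theorem 2 is not optimized, and the one our proof gives is small.

Theorem 3 is a benchmark and not a laboratory protocol, since it assumes exact measurements and zero load under suppression. All results assume calibrated scores and independent patients.

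## References

Agarwal, A., Jaggi, S., and Mazumdar, A. (2018), "Novel Impossibility Results for Group-Testing," arXiv:1801.02701.

Aldridge, M. (2019), "Individual Testing Is Optimal for Nonadaptive Group Testing in the Linear Regime," *IEEE Transactions on Information Theory*, 65.

Aldridge, M., Johnson, O., and Scarlett, J. (2019), "Group Testing: An Information Theory Perspective," *Foundations and Trends in Communications and Information Theory*, 15.

Aprahamian, H., Bish, D. R., and Bish, E. K. (2019), "Optimal Risk-Based Group Testing," *Management Science*, 65.

Cortes-Gomez, S., Dulce Rubio, M., Patiño, C., and Wilder, B. (2026), "The Limits of AI-Driven Allocation: Optimal Screening under Aleatoric Uncertainty," arXiv:2605.07979.

Dorfman, R. (1943), "The Detection of Defective Members of Large Populations," *Annals of Mathematical Statistics*, 14.

Finster, S., González Amador, M., Lock, E., Marmolejo-Cossío, F., Micha, E., and Procaccia, A. D. (2023), "Welfare-Maximizing Pooled Testing," *ACM Conference on Economics and Computation*.

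Gollier, C., and Gossner, O. (2020), "Group Testing against Covid-19," *Covid Economics*, 2.

Koliander, G., and Pichler, G. (2021), "Modelling the Utility of Group Testing for Public Health Surveillance," *Infectious Disease Modelling*, 6.

Lipnowski, E., and Ravid, D. (2021), "Pooled Testing for Quarantine Decisions," *Journal of Economic Theory*, 198.

Liu, T., Hogan, J. W., Daniels, M. J., et al. (2017), "Improved HIV-1 Viral Load Monitoring Capacity Using Pooled Testing with Marker-Assisted Deconvolution," *Journal of Acquired Immune Deficiency Syndromes*, 75.

Liu, T., Hogan, J. W., Wang, L., Zhang, S., and Kantor, R. (2013), "Optimal Allocation of Gold Standard Testing under Constrained Availability: Application to Assessment of HIV Treatment Failure," *Journal of the American Statistical Association*, 108.

Lock, E., Lopez, N., Marmolejo-Cossío, F., Tello Ayala, J. R., and Parkes, D. C. (2026), "Dynamic Welfare-Maximizing Pooled Testing," arXiv:2601.22419.

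Odlyzko, A. M. (1988), "On Subspaces Spanned by Random Selections of ±1 Vectors," *Journal of Combinatorial Theory, Series A*, 47.

Reeves, G., and Gastpar, M. (2012), "The Sampling Rate-Distortion Tradeoff for Sparsity Pattern Recovery in Compressed Sensing," *IEEE Transactions on Information Theory*, 58.

Sobel, M., and Groll, P. A. (1959), "Group Testing to Eliminate Efficiently All Defectives in a Binomial Sample," *Bell System Technical Journal*, 38.

Ungar, P. (1960), "The Cutoff Point for Group Testing," *Communications on Pure and Applied Mathematics*, 13.

Wu, Y., and Verdú, S. (2010), "Rényi Information Dimension: Fundamental Limits of Almost Lossless Analog Compression," *IEEE Transactions on Information Theory*, 56.

Yao, Y. C., and Hwang, F. K. (1988), "Individual Testing of Independent Items in Optimal Group Testing," *Probability in the Engineering and Informational Sciences*, 2.

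## APPENDIX A

### A.1 A lower bound for all adaptive procedures

The first property reduces a statement about all procedures to inequalities about a single pool. Its notion of a pivotal patient is related to the disguised items of Aldridge (2019), and its exchange step is in the spirit of Ungar (1960).

**Property A.1.1.** *Let $0<p_i<1$, $c>0$, and $w_i\ge\max(0,q_i-\kappa p_i)$. Let $K\ge1$ be an integer, and let $\delta\in[0,\kappa]$ satisfy $K\delta\le c$. Suppose every nonempty pool $B$ has a subset $A=A(B)$ with $|A|\le K$ and numbers $\delta_i=\delta_i(B)\in[0,\delta]$, $i\in A$, such that*

*(C1) $p_i\delta_i\le w_i\,(1/q_{A\setminus\{i\}}-1)$ for every $i\in A$;*

*(C2) $\delta+\sum_{i\in A\setminus\{j\}}\delta_iz_i/z_j\le c$ for every $j\in A$;*

*(C3) $\Gamma(B):=q_B\big\{\sum_{i\in B}(1-w_i/q_i)-\sum_{i\in A}z_i\delta_i\big\}\le c$.*

*Then every procedure satisfies $E(L)+cE(T)\ge\sum_i(q_i-w_i)$.*

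*Proof.* By conditioning on its randomization, we may take the procedure to be deterministic. We may take $T$ bounded, since otherwise $E(T)=\infty$. Call a patient *cleared* after appearing in a negative pool. Deleting cleared patients from a pool does not change its result, so we assume that each pool is nonempty and contains no patient cleared earlier.

Let $x$ be the set of failing patients. Given the history, $x$ is *consistent* if it contains no cleared patient and meets every positive pool. A consistent $x$ has conditional probability proportional to $\prod_{i\in x}z_i$. Adding uncleared patients preserves consistency.

An assay with pool $B$ is *private* to $i$ if $x\cap B=\{i\}$. Patient $i$ is *pivotal* if some past assay is private to $i$. Equivalently, $i\in x$ and $x\setminus\{i\}$ is inconsistent.

We assign patients to assays by two rules that depend only on the history. Write $B_t$ for the pool of assay $t$.

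- If assay $t$ is positive, each $i\in A(B_t)$ is assigned to $t$. This replaces any earlier assignment of $i$.
- If a pool $B$ is negative, all assignments to assays $t$ with $A(B_t)\cap B\ne\emptyset$ are cancelled.

Thus, while anyone is assigned to $t$, no member of $A(B_t)$ is cleared. Call $i$ *fragile* if $i$ is assigned to some $t$ and $t$ is the only assay private to $i$. In that case call $\delta_i(B_t)$ the *deposit* of $i$. Define
$$Y=\#\{\text{cleared}\}+\sum_{i\text{ uncleared}}w_i\,\mathbf 1(i\text{ not pivotal})-\sum_{i\text{ fragile}}(\text{deposit of }i).$$
Initially $Y=\sum_iw_i$.

*Step 1: each assay increases $Y$ by at most $c$ in conditional expectation.*

Fix the history and let $B$ be the next pool. Probabilities, pivotality, and fragility below refer to this history. Put $\pi=\Pr(x\cap B=\emptyset)$, and let $U$ be the event that $x\setminus B$ is inconsistent. The configurations outside $U$ arise by adding an arbitrary subset of $B$ to a consistent configuration that misses $B$. Hence
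$$1-\Pr(U)=\pi/q_B,\qquad\Pr\big(x\cap B=\{i\},\ i\text{ not pivotal}\big)=z_i\pi\quad(i\in B).$$
The event $U$ occurs whenever $B$ contains a pivotal patient. Let $U_1=U\cap\{|x\cap B|=1\}$.

Apart from the release of existing deposits, $Y$ changes in two ways. If $B$ is negative, it increases by $\sum_{i\in B}(1-w_i)$. If $x\cap B=\{i\}$ and $i$ was not pivotal, it decreases by $w_i$, and by a further $\delta_i(B)$ when $i\in A(B)$. Since $1+z_i=1/q_i$, these changes have expectation
$$\pi\Big\{\sum_{i\in B}(1-w_i/q_i)-\sum_{i\in A(B)}z_i\delta_i(B)\Big\}=\{1-\Pr(U)\}\,\Gamma(B)\le c\{1-\Pr(U)\}. \tag{5}$$
It remains to show that released deposits have expectation at most $c\Pr(U)$.

Suppose $B$ is positive. The deposit of a fragile $i$ is released only if $i\in A(B)$ or $x\cap B=\{i\}$. In either case $U$ occurs. The total released is therefore at most $\delta$ on $U_1$, at most $K\delta$ on $U\setminus U_1$, and zero otherwise.

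Suppose $B$ is negative. The deposit of a fragile $i$ assigned to $t$ is released only if $A(B_t)$ meets $B$. Let $j$ be the smallest member of $A(B_t)\cap B$, and put
$$x'=(x\setminus\{i\})\cup\{j\}.$$
This set is consistent, because $j\in B_t$ and every other positive pool contains a member of $x\setminus\{i\}$. Moreover,
$$x'\cap B=\{j\},\qquad x'\cap B_t=\{j\},\qquad\Pr(x)=\Pr(x')\,z_i/z_j.$$
In particular $x'\in U_1$.

If a positive assay $s$ has $x'\cap B_s=\{j\}$, then $x\cap B_s=\{i\}$, and fragility forces $s=t$. So $t$ is the only assay private to $j$ in $x'$, and $x'$ determines both $j$ and $t$. For each $i\in A(B_t)\setminus\{j\}$, at most one $x$ gives rise to $x'$. By (C2), the deposits released on a negative result have expectation at most $(c-\delta)\Pr(U_1)$.

The expected total release is thus at most $c\Pr(U_1)+K\delta\Pr(U\setminus U_1)\le c\Pr(U)$. Together with (5), this proves Step 1. Summing over assays,
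$$E(Y_{\rm final})\le\sum_iw_i+cE(T). \tag{6}$$

*Step 2: $Y_{\rm final}$ bounds the gain in expectation.*

Define the gain of patient $i$ as $1-Z_i$ minus that patient's loss. It equals $0$ under a failing diagnosis and $1-Z_i-\kappa Z_i$ under a non-failing one. A cleared patient gains at most $1$.

Fix the final history and an uncleared $i$. Put $\nu=\Pr(i\text{ not pivotal})$ and $\sigma=\Pr(i\text{ fragile})\le1-\nu$. The expected contribution of $i$ to $Y$ is $w_i\nu-\delta_i\sigma$, where $\delta_i=0$ if $i$ is unassigned. We show that this bounds the expected gain from either diagnosis.

Given that $i$ is not pivotal, $i$ is failing with probability $p_i$. A non-failing diagnosis therefore gains
$$\nu(q_i-\kappa p_i)-\kappa(1-\nu)\le w_i\nu-\delta_i\sigma.$$

For a failing diagnosis we need $w_i\nu\ge\delta_i\sigma$. This is trivial if $i$ is unassigned, so let $i$ be assigned to $t$ and put $A=A(B_t)$. Take any $x$ in which $i$ is fragile, so that $x\cap A=\{i\}$. Replace $x\cap A$ by any subset of $A$ that contains a patient other than $i$. The result is consistent, and $i$ is not pivotal in it. Different choices of $x$ and of the subset give different results. Summing their probabilities,
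$$\nu\ge\sigma\,\frac{1+z_i}{z_i}\Big(\frac1{q_{A\setminus\{i\}}}-1\Big)=\frac{\sigma}{p_i}\Big(\frac1{q_{A\setminus\{i\}}}-1\Big).$$
Now (C1) gives $w_i\nu\ge\delta_i\sigma$.

Hence $\sum_iq_i-E(L)\le E(Y_{\rm final})$, and (6) completes the proof. □

**Property A.1.2.** *Let $\mathcal P\subset(0,1)$ be compact. Let $h$ be continuous on $[0,1]$, with $h(0)=h(1)=0$, and affine on each component interval of $(0,1)\setminus\mathcal P$. If $E(L)+cE(T)\ge\sum_ih(p_i)$ for all cohorts with risks in $\mathcal P$ and all procedures, then the same holds for arbitrary risks.*

*Proof.* Fix the risks and a procedure, regarded as a rule that maps results to actions. Independently replace each $p_i\notin\mathcal P\cup\{0,1\}$ by a random endpoint $\tilde p_i$ of its component interval, with mean $p_i$. Leave the other risks unchanged. Drawing the statuses from the $\tilde p_i$ leaves their joint distribution unchanged, and $Eh(\tilde p_i)=h(p_i)$.

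Given the $\tilde p_i$, patients with risk $0$ or $1$ have known status. The procedure therefore induces one on the remaining patients, with no more assays and no more loss. Apply the hypothesis conditionally and average. □

### A.2 Proof of Theorem 1 and the Corollary

*Part (a).* Put $u=1-c\ge l$. The function $\min\{g,c\}$ is affine on $[0,l]$, $[l,u]$, and $[u,1]$. By Property A.1.2, we may assume that every patient has either the *low* risk $l$ or the *high* risk $u$. If $l=u$, call everyone low.

In this part write $p=l$, $q=1-l$, and $z=p/q$. The two inequalities in (1) are equivalent to
$$q+q^2\le1,\qquad\kappa\le2q.$$
Also $c\le q$, and $c=\kappa p\le2pq\le1/2$.

Set $w_i=q-c$ for low patients and $w_i=0$ for high patients. Then $w_i=\max(0,q_i-\kappa p_i)$ and $q_i-w_i=c$ for both types. Take $K=2$ and
$$\delta=\kappa\Big(1-\frac1{2q}\Big)^+\le\kappa.$$
Let $A(B)$ be empty when $|B|=1$, and consist of any two members of $B$ otherwise. Put $\delta_i=\delta$ for low members of $A(B)$ and $\delta_i=0$ for high members.

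The inequality $q+q^2\le1$ is equivalent to $2-1/q\le p$, so $2\delta\le c$. Since low patients have the smallest odds, (C2) follows.

For (C1), only a low patient with $\delta>0$ needs checking. The other member of $A$ has odds at least $z$, so it suffices that $p\delta\le(q-c)z$, that is, $\delta+c/q\le1$. Indeed,
$$\delta+\frac cq=\frac{\kappa(2q-1+2p)}{2q}=\frac{\kappa}{2q}\le1.$$

For (C3), note that $1-w_i/q_i=c/q_i$. Singletons have $\Gamma=c$. For pairs,
$$\begin{aligned}
\Gamma(\text{low, low})&=2cq-2pq\delta=2c\min(q,1/2)\le c,\\
\Gamma(\text{high, high})&=2c^2\le c,\\
\Gamma(\text{low, high})&=c\,(c+q-p\delta)\le c.
\end{aligned}$$
The last inequality uses $\delta\ge\kappa-\kappa/(2q)\ge\kappa-1$, which gives $p\delta\ge c-p$.

Build a larger pool from its pair $A$ by adding one patient at a time. If $|B'|\ge2$ and $\Gamma(B')\le c$, then, with $A$ held fixed,
$$\Gamma(B'\cup\{j\})=q_j\Gamma(B')+c\,q_{B'}\le c\,(q+q^2)\le c.$$
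Thus (C3) holds. Property A.1.1 gives $E(L)+cE(T)\ge nc$, which is (2) for these cohorts.

*Part (b).* If (1) holds, averaging (2) over the risks gives
$$E(L)/n\ge\int\min(g,c)\,dF-c\phi=R_{\rm tri}(\phi).$$
The tripartite rule attains this value.

Suppose $l<\gamma$. Pair the patients whose risks lie in a fixed nondegenerate closed subinterval of $(l,\min(u,\gamma))$, and use Ungar's scheme on each pair $\{i,j\}$. Assay the pool; if it is positive, assay $j$; if $j$ is positive, assay $i$. This determines both statuses with an expected $3-q_j(1+q_i)$ assays, which is uniformly less than $2$. The saved assays, a positive fraction of $n$, can be spent on patients with risk just below $l$. Hence $R^*<R_{\rm tri}$.

Suppose $l>1-\kappa/2$, so that $2l(1-l)<c$. Give two patients with risks just above $l$ one pooled assay, and diagnose both by its result. This adds expected loss close to $2l(1-l)$ and saves one assay. Spending that assay on a patient with risk just below $l$ removes expected loss close to $c$. Doing this for a sufficiently small positive fraction of the patients again gives $R^*<R_{\rm tri}$. □

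*Proof of the Corollary.* Apply (2) with $l=p$. Take $\lambda=1/2$ if $p\le1/2$, and $\lambda=q$ otherwise. In both cases (1) holds, $c=g(p)=\min(p,q)$, and $\kappa\le1$. Thus $L$ is at most the number of misdiagnoses, and $Dn+cE(T)\ge nc$. Equality is attained by assaying each patient individually with probability $1-D/c$. □

### A.3 Proof of Theorem 2

Put $\rho=c/c^*\in[1/2,1)$ and
$$w(p)=q-h_c(p)=\max\Big\{0,\ q-\kappa p,\ \sup_k\,(q^k-c/k)\Big\}.$$

For $p\le1-\lambda$, write $t=p/(1-\lambda)$, so that $q-\kappa p=1-t$. Convexity gives
$$q^k-c/k\le1-t+t\lambda^k-c/k\le1-t+(tc^*-c)/k. \tag{7}$$
Hence $w(p)=q-\kappa p$ for $p\le\rho(1-\lambda)$. If $q\le\rho\lambda$, then $q^k\le\rho\lambda^k\le c/k$, so $w(p)=0$.

By Property A.1.2, we may therefore assume that all risks lie in $[\rho(1-\lambda),\,1-\rho\lambda]$. Since $w$ is nonincreasing, on this interval
$$w_i:=w(p_i)\le1-\rho,\qquad\frac\lambda2\le q_i\le\frac{1+\lambda}2,\qquad\frac{z_i}{z_j}\le C:=\frac4{\lambda(1-\lambda)}.$$

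Choose $K\ge1$, depending only on $\lambda$, such that $k\{(1+\lambda)/2\}^k\le c^*/2$ for all $k>K$. For $|B|>K$, take $A(B)=\emptyset$. Then $\Gamma(B)\le|B|\,q_B\le c$.

For $|B|=k\le K$, take $A(B)=B$ and define $\delta_i$ by equality in (C1). Then $z_i\delta_i=w_i(1/q_B-1/q_i)$. The arithmetic–geometric mean inequality and the definition of $w$ give
$$\Gamma(B)=k\,q_B-\sum_{i\in B}w_i\le\sum_{i\in B}(q_i^k-w_i)\le c.$$

Every $\delta_i$ is at most
$$\delta:=\frac{2(1-\rho)}{1-\lambda}\Big(\frac2\lambda\Big)^K.$$
For $\rho$ close enough to $1$, we have $\delta\le\kappa$ and $\delta(1+KC)\le c^*/2$. This gives $K\delta\le c$ and (C2). Property A.1.1 now proves (4).

It remains to attain the bound. For each $k$, the function $q^k-c/k-\max(0,q-\kappa p)$ is negative at $p=0$, convex on $[0,1-\lambda]$, and decreasing on $[1-\lambda,1]$. It is therefore positive on a set that is empty or is an interval containing $1-\lambda$. Let $I_c$ be the union of these sets. It is a nondegenerate interval for $c<c^*$.

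Only the finitely many $k$ with $k\lambda^k>c^*/2$ can contribute, and the choice among these sizes and no assay is unique for almost every $p$. By dominated convergence,
$$\phi(c)=\int_{I_c}\frac{dF(p)}{k(p)}$$
is continuous in $c$. It is positive for $c<c^*$ and tends to $0$ as $c\uparrow c^*$. Thus every $\phi\in(0,\phi(c_0)]$ equals $\phi(c)$ for some $c\in[c_0,c^*)$.

For each $k$, sort the patients with $k(p_i)=k$ by risk, pool them consecutively, and diagnose any leftovers from their scores. The within-pool ranges of risk sum to at most $1$ for each $k$. The conditional expectation of $L+cT$ is therefore $\sum_ih_c(p_i)+O(1)$, while $T/n\to\phi$ almost surely. Dropping $o(n)$ pools enforces $T\le\phi n$ at a cost of $o(n)$. The limiting risk is $\int h_c\,dF-c\phi$, which equals the lower bound from (4). □

### A.4 Proof of Theorem 3

*Lower bound.* Fix $n$, $c\in[0,\kappa]$, and $\varepsilon>0$. We construct $Q$ such that, for all risks in $(0,1)$ and all procedures,
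$$E(L)+cE(T)\ge\sum_i\min\{g(p_i),cp_i\}-\varepsilon. \tag{8}$$

Let $X_i=M^{J_i}\xi_i$, with $M\ge2$. Here $J_i$ is uniform on $\{1,\dots,m\}$, and $\xi_i$ is independently uniform on a fixed unit interval of positive numbers above the failure threshold.

Take the procedure to be deterministic, and discard any assay whose pool indicator is a linear combination of earlier ones. The final design is then one of finitely many $0$–$1$ matrices $H$, with $T=\operatorname{rank}H$. Write $H_i$ for its $i$th column. Call $i$ *masked* if
$$H_i\in\operatorname{span}\{H_j:\ Z_j=1,\ J_j>J_i\},$$
and put $t_i=\Pr(i\text{ not masked}\mid Z_i=1)$.

When the $J_i$ are distinct, the unmasked failing patients have linearly independent columns. A tie has probability at most $n^2/m$, so
$$\sum_ip_it_i\le E(T)+n^3/m. \tag{9}$$

Let $d_i=1$ denote a failing diagnosis of patient $i$. For a fixed matrix $H$, the event that the procedure ends with design $H$ and $d_i=1$ has the form $\{HV\in\mathcal B_H\}$ for a Borel set $\mathcal B_H$.

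Condition on $J_1,\dots,J_n$, on $\xi_i$, and on the other patients' statuses. Suppose the masking relation holds for $H$, say $H_i=\sum_j\alpha_jH_j$. The coefficients can be bounded in terms of $n$ alone. Changing $Z_i$ from $0$ to $1$ then has the same effect on $HV$ as shifting each $\xi_j$ in this sum by
$$\alpha_jM^{J_i-J_j}\xi_i=O(1/M).$$
These shifts change the distribution of $HV$ by $O(1/M)$ in total variation. Averaging, and summing over the finitely many $H$, gives
$$\Pr(d_i=1,\ i\text{ masked}\mid Z_i=1)\le\Pr(d_i=1\mid Z_i=0)+O(1/M).$$
The constant does not depend on the risks, the procedure, or $m$.

The two conditional error probabilities of patient $i$ thus sum to at least $1-t_i-O(1/M)$. The expected loss of that patient is at least $g(p_i)(1-t_i)-O(1/M)$. Adding $c$ times (9), and taking $m$ and $M$ large, proves (8).

If $\phi\ge\bar p$, the claimed lower bound is $0$. Otherwise choose $c=g(u)/u$. Since $g(p)/p$ is nonincreasing, averaging (8) gives
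$$E(L)/n\ge c\int_0^up\,dF+\int_u^1g\,dF-c\phi-\varepsilon/n=\int_u^1g\,dF-\varepsilon/n.$$

*Upper bound.* Fix $u'<u$, and diagnose patients with risk above $u'$ from their scores. Apply $T=\lfloor\phi n\rfloor$ assays to the rest, including each patient in each pool independently with probability $1/2$. Diagnose as failing a smallest set of patients whose columns span the observed vector.

Let $x$ be the failing set among these patients. Since $\int_0^{u'}p\,dF<\phi$, we have $|x|\le T-\sqrt n$ with probability tending to $1$.

A subspace of dimension $k$ contains at most $2^k$ vectors with entries in $\{0,1\}$, because it projects injectively onto some $k$ coordinates (cf. Odlyzko 1988). Hence, given $x$ and outside an event of probability at most $n2^{|x|-T}$, no column $H_i$ lies in the span of $\{H_j:j\in x\setminus\{i\}\}$.

Because $Q$ is continuous, almost surely any set of columns that spans the observed vector also spans every $H_j$ with $j\in x$. Indeed, if it missed some such $H_j$, then given the other loads at most one value of $X_j$ would put the observed vector in its span.

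Outside the exceptional event, the columns indexed by $x$ are independent and their span contains no other column. So $x$ is the unique smallest spanning set. The probability of any error among these patients therefore tends to $0$, uniformly in $Q$. The limiting risk is $\int_{u'}^1g\,dF$, and letting $u'\uparrow u$ completes the proof. □
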